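# Degrees of the Secant Varieties of a Threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the degree of the $r$th secant variety of a smooth projective threefold, embedded by a $(2r-1)$-very ample line bundle, for every $r$. When the canonical class is numerically trivial, we sum the generating series in closed form. The answer is a product of powers of theta series, an Eisenstein series, and MacMahon's function. It is an analogue in dimension three of Lehn's formula for surfaces. For an arbitrary threefold, we give an explicit formula in terms of integrals over orthogonal groups.

## 1. Introduction

This paper concerns the classical problem of finding the degrees of the secant varieties of a smooth projective variety. Here we treat threefolds. Let $X$ be a smooth complex projective threefold, and $L$ a line bundle on it. Let $X^{[r]}_{\rm sm}$ be the closure of the locus of reduced subschemes in the Hilbert scheme of $r$ points, and $L^{[r]}$ the tautological bundle. Set
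$$N_r:=\int_{X^{[r]}_{\rm sm}}s(L^{[r]}),\qquad\text{where } s(\mathcal E):=c(\mathcal E^\vee)^{-1}.$$
If $L$ is $(2r-1)$-very ample, then $\mathbb P(L^{[r]})$ maps birationally onto the $r$th secant variety, the closure of the union of the $(r-1)$-planes spanned by $r$ points of $X$. So $N_r$ is its degree.

Our main result, Theorem 4.3, has two parts. The first is a formula for every $N_r$ on every $X$. The second sums the series when $K_X$ is numerically trivial, as on a Calabi–Yau or abelian threefold. Set
$$\psi:=\sum_{n\ge0}q^{n(n+1)/2},\qquad E:=1+8q\frac{\psi'}{\psi},\qquad w=-\frac{q\,\psi^8}{E^4}.\tag{1.1}$$
Then
$$\sum_{r\ge0}N_rw^r=\Big(\frac{\psi^2}{E}\Big)^{\chi(L)}\prod_{n\ge1}(1+q^n)^{c_2(X)\cdot L/2}\prod_{n\ge1}(1-q^{2n})^{-n\,c_3(X)/2}.\tag{1.2}$$

For surfaces, Lehn [Le] conjectured a closed formula for the corresponding series. In [MOP1] Marian, Oprea, and Pandharipande proved it for $K$-trivial surfaces. Voisin [Vo] and the same three authors [MOP2] then proved it in general. These series are algebraic, and the proofs use the smoothness of the Hilbert scheme, which fails on a threefold for $r\ge4$.

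In higher dimension, the double-point formula gives $N_2$, and Choi [Ch] computed $N_3$. In [Re, Theorem 1.1] Rennemo proved that $N_r$ is a universal polynomial in the Chern numbers; his proof does not produce the polynomial. In [Be] Bérczi took up the higher-dimensional Segre numbers and gave an iterated residue formula. It takes as input the multidegrees of certain Borel orbit closures, for which no general formula is known. To our knowledge, the series had not been summed for any threefold.

We replace the Hilbert scheme by commuting symmetric matrices modulo the orthogonal group. This works because a point of a secant variety determines a Gorenstein subscheme, and in dimension three these are all smoothable. On the link between such matrices and self-dual modules, see Jelisiejew [Je]. Our complexes are orthogonal versions of those in the Donaldson–Thomas theory of $\mathbb C^4$, as in Oh–Thomas [OT] and Kool–Rennemo [KR].

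The same matrices occur in physics, as D-instantons on an orientifold plane. There Billó, Gallot, Lerda, and Pesando [BGLP], and Fucito, Morales, and Ricci Pacifici [FMR], found by explicit calculation that they reproduce the Seiberg–Witten coupling. Their relation to $SU(2)$ instantons is used in [HKKP]. Our proofs do not depend on these papers.

We work over $\mathbb C$. In Section 2, we reduce the problem to one equivariant series $Z$ on $\mathbb A^3$. In Section 3, we obtain both $Z$ and Nekrasov's instanton series from symmetric matrices. In Section 4, we state the main theorem and prove it, granted Theorem 6.2 and Proposition 7.1. In Section 5, we prove a wall-crossing formula. In Section 6, we deduce from it two functional equations for $Z$. In Section 7, we evaluate our Euler characteristics by stratifying a nilpotent cone.

However, our closed form covers only three of the seven universal series attached to a general threefold. The other four belong to the Chern numbers involving $c_1(X)$. Theorem 4.3(1) determines them to every order, but we do not sum them.

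## 2. The local series

In this section, we show that $\log\sum N_rw^r$ is the integral over $X$ of a universal class, which can be computed on $\mathbb A^3$. The inclusion–exclusion we use goes back to Li [Li] and Rennemo [Re].

**2.1. Volumes.** Let a torus act on a variety $Y$ with complete fixed locus. Denote by $\operatorname{vol}(Y)$ the equivariant integral of $1$ over $Y$, defined by localization. Choose signs so that a line whose coordinate has weight $t$ has volume $1/t$. The volume is homogeneous of degree $-\dim Y$, and it is preserved by proper birational maps.

Let $B_r$ be the variety of pairs $(\xi,\varphi)$, where $\xi\in(\mathbb A^3)^{[r]}_{\rm sm}$ and $\varphi$ is a linear functional on $\mathcal O_\xi$. It has dimension $4r$. Give the coordinate $x_i$ weight $t_i$, and the function $\varphi(x^\alpha)$ weight $u+\alpha\cdot t$. Set
$$Z(u):=\sum_{r\ge0}\operatorname{vol}(B_r)\,w^r\qquad\text{and}\qquad\Phi(u):=t_1t_2t_3\log Z(u).$$

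**Proposition 2.2.** *The coefficient of $w^r$ in $\Phi$ is homogeneous of degree $3-4r$. Its expansion in powers of $1/u$ has symmetric polynomials in $t_1,t_2,t_3$ as coefficients. Furthermore, if the $t_i$ stand for the Chern roots of $T_X$, then*
$$\log\sum N_rw^r=\int_X\Phi\big(1-c_1(L)\big).$$

*Proof.* Fix $r\ge1$, and set $I:=\{1,\dots,r\}$. Let $\mathcal X/S$ be a smooth quasi-projective family of threefolds over a smooth base, and $\mathcal L$ a line bundle on $\mathcal X$. Form the fibered product of the $\operatorname{Hilb}^{|J|}(\mathcal X/S)$ over all nonempty $J\subset I$. In it, let $\widetilde H$ be the closure of the space of ordered $r$-tuples of distinct points.

A point of $\widetilde H$ consists of subschemes $\xi_J$, with $\xi_{J'}\subset\xi_J$ for $J'\subset J$. The cycle of $\xi_J$ is $\sum_{j\in J}x_j$, where $x_j:=\xi_{\{j\}}$. Let $\mathcal L_J$ be the tautological bundle of $\xi_J$, and set $\mathcal L_\emptyset:=0$.

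For $|J|\ge2$, the restriction maps among the $\mathcal L_{J'}$ with $J'\subset J$ form a cube. Let $R_J$ be its total complex, with $\mathcal L_J$ in degree $0$. If $x_j\ne p$, then $\xi_{J'}$ and $\xi_{J'\smallsetminus j}$ agree near $p$. Hence $R_J$ is exact off the locus $\Delta_J$ where the $x_j$ with $j\in J$ all coincide. Now, $s=\exp\sum_{k\ge1}(k-1)!\operatorname{ch}_k$. So the localized Chern character [Fu, Section 18.1] lifts $s(R_J)-1$ to a bivariant class supported on $\Delta_J$.

In $K$-theory, $\mathcal L_J$ is the sum of the $\mathcal L_{\{j\}}$ for $j\in J$ and the $R_{J'}$ for $J'\subset J$. Hence Möbius inversion over the set partitions $\beta$ of $I$ yields
$$\sum_\beta(-1)^{|\beta|-1}(|\beta|-1)!\prod_{J\in\beta}s(\mathcal L_J)=\prod_{i\in I}s(\mathcal L_{\{i\}})\sum_\Gamma\prod_{J\in\Gamma}\big(s(R_J)-1\big).\tag{2.1}$$
Here $\Gamma$ ranges over the collections of subsets with at least two elements that connect $I$. So the right side defines a class on $\Delta_I$. Push it down to $\mathcal X$, divide by $r!$, and denote the result by $\gamma_r\in A^*(\mathcal X)_{\mathbb Q}$.

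Near $\Delta_I$, the variety $\widetilde H$ is étale locally the product of $S$ with the corresponding variety for $\mathbb A^3$. Hence $\gamma_r$ commutes with base change. Suppose $\mathcal X/S$ is a vector bundle, and $\mathcal L$ comes from $S$. Then $\gamma_r$ is therefore a universal series $\gamma_r(t,\ell)$ in the Chern roots $t_i$ of the bundle and in $\ell:=c_1(\mathcal L)$. This series is the $GL_3\times\mathbb G_m$-equivariant class $\gamma_r$ of $\mathbb A^3$.

Next, deform $X\times X$ to the normal cone of the diagonal. This gives a smooth family over $X\times\mathbb A^1$ with a section. Pull $L$ back from the second factor, and restrict $\gamma_r$ to the section. Comparing the fibers over $1$ and $0$ shows that the class $\gamma_r$ of $X$ is $\gamma_r(t,c_1(L))$.

Finally, the map $\widetilde H\to\prod_{J\in\beta}X^{[|J|]}_{\rm sm}$ has degree $\prod|J|!$. So integrating (2.1) shows that $\int_X\gamma_r$ is the coefficient of $w^r$ in $\log\sum N_rw^r$. On $\mathbb A^3$, the equivariant integral of $s(\mathcal L^{[r]})$ is $\operatorname{vol}(B_r)$ at $u=1-\ell$. So the same calculation shows that $\gamma_r(t,\ell)$ is the coefficient of $w^r$ in $\Phi(1-\ell)$. All the assertions follow. ∎

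## 3. Symmetric matrices

In this section, we define certain $\mathbb Z/2$-graded complexes. The main result is Proposition 3.6, which expresses $Z$ and Nekrasov's series as limits of their Euler characteristics.

**3.1. Euler characteristics.** Let a torus act on a polynomial ring $P$ whose variables have nontrivial characters $m_j$. For a finitely generated equivariant $P$-module $M$, set
$$\chi(M):=\sum_i(-1)^i\big[\operatorname{Tor}^P_i(M,\mathbb C)\big]\Big/\prod_j(1-m_j).$$
This rational function is additive in $M$, and it does not change when $P$ is enlarged. We use two standard properties.

(a) Substitute $e^{-\epsilon t}$ for the character of weight $t$. If $\dim\operatorname{Supp}M\le d$, then $\epsilon^d\chi(M)$ tends, as $\epsilon\to0$, to the sum of the volumes of the $d$-dimensional components of $M$, counted with multiplicity; see [MS, Chapter 8].

(b) Let $\mathfrak a$ be the ideal generated by some of the variables. Expand their factors $1/(1-m_j)$ in powers of $m_j^{-1}$. Then $\chi(M)$ becomes the Euler characteristic of $H^*_{\mathfrak a}(M)$. Indeed, both sides are additive, and they agree on the twists of $P$, which generate the Grothendieck group.

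**3.2. The complexes.** Let $V:=\mathbb C^r$ carry the standard symmetric form, and set $G:=O(V)$. Fix $l\in\{0,1,2\}$. Let $W$ be the space of four symmetric matrices $A_1,\dots,A_4$ and $l$ vectors $v_b$. Adjoin to $\mathbb C[W]$ odd variables, arranged in three skew matrices $\zeta_1,\zeta_2,\zeta_3$ and $l$ vectors $\eta_b$. Denote the resulting supercommutative algebra by $K^l_r$.

Let $T_1,T_2,T_3$ be the coordinates on a torus $\mathbb T$, and set $T_4:=(T_1T_2T_3)^{-1}$. Give the entries of $A_i$, $\zeta_i$, $v_b$, $\eta_b$ the characters $T_i$, $T_iT_4$, $y_b$, $y_bT_4$. Define an odd $\mathbb C[W]$-linear derivation $\delta$ and an odd element $\omega$ by
$$\delta\zeta_i:=[A_i,A_4],\qquad\delta\eta_b:=A_4v_b,\qquad\omega:=\operatorname{tr}\big(\zeta_1[A_2,A_3]+\zeta_2[A_3,A_1]+\zeta_3[A_1,A_2]\big).$$
The Jacobi identity yields $\delta\omega=0$. So $d:=\delta+\omega$ is an equivariant differential.

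If $l=2$ and $y_1y_2=T_1T_2$, then we may add to $\omega$ the term
$$2\kappa\big(\langle v_1,\zeta_3v_2\rangle+\langle\eta_1,A_3v_2\rangle-\langle v_1,A_3\eta_2\rangle\big),\qquad\kappa\in\mathbb C,$$
as it too is invariant and killed by $\delta$.

The exterior degree is bounded, $\delta$ lowers it, and $\omega$ raises it. So a convergent spectral sequence leads from the cohomology of $\delta$ to that of $d$. In particular, a map compatible with $\delta$ and $\omega$ is a quasi-isomorphism for $d$ if it is one for $\delta$.

The coefficients of $\delta$ and $\omega$ are null-homotopic. So the cohomology is supported on their zero locus $\Sigma\subset W$. For $\kappa=0$, it is the locus where the $A_i$ commute and $A_4$ kills the $v_b$. For $\kappa=1$, it is the locus where $A_3$ and $A_4$ commute with all the $A_i$ and kill the $v_b$, and where
$$[A_1,A_2]=v_1v_2^{\sf T}-v_2v_1^{\sf T}.\tag{3.1}$$

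The $G$-invariants are generated by the $\operatorname{tr}f(A)$ and the $\langle v_b,f(A)v_{b'}\rangle$, where $f$ is a word [Pr]. On $\Sigma$, those involving $A_4$ vanish whenever $A_4$ is nilpotent. Hence, for any representation $\mathsf F$ of $G\times\mathbb T$, the module $H(K^l_r\otimes\mathsf F)^G$ is finite over a polynomial ring $P$ whose variables are the $\operatorname{tr}A_4^k$ and finitely many generators free of $A_4$. All of these have nontrivial characters, even when $y_1y_2=T_1T_2$. So we may define $\chi(K^l_r\otimes\mathsf F)$ as $\chi$ of the even part minus $\chi$ of the odd part. If $l=0$, then we may take the $\operatorname{tr}A_i^k$ as the variables.

**3.3. The generating series.** Given a virtual character $\sum m-\sum m'$, set
$$\operatorname{Exp}\Big(\sum m-\sum m'\Big):=\prod(1-m')\Big/\prod(1-m).$$
Thus $\operatorname{Exp}(mV)$ is the character of a symmetric algebra, and $\operatorname{Exp}(-mV)$ is the signed character of an exterior algebra. Let $g$ be an integral combination of monomials, each the product of a character of $\mathbb T$ and an auxiliary variable. Set
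$$\mathcal V(g;w):=\sum_{r\ge0}w^r\chi\big(K^0_r\otimes\operatorname{Exp}(gV)\big),\qquad\mathcal V_0:=\mathcal V(0;w),\qquad\mathsf Z(y):=\frac{\mathcal V((1-T_4)y;w)}{\mathcal V_0}.$$
By finite generation, each coefficient of $w^r$ in $\mathcal V(g;w)$ is a rational function. Its denominator is a product of factors $1-T_i^k$ and $1-mm'T^\alpha$, where $m,m'$ are monomials of $g$.

If $\kappa=0$, then filtering each $y$-homogeneous part by the degree in the $\eta_b$ yields
$$\sum_rw^r\chi(K^l_r)=\mathcal V\big((1-T_4)(y_1+\dots+y_l);w\big).\tag{3.2}$$
For $l=2$, by 3.2, we may set $y_1y_2=T_1T_2$ in (3.2). It then holds for every $\kappa$. Indeed, if $\kappa$ is treated as a variable, then the invariant cohomology is finite over $P[\kappa]$. So its class is a combination of twists of $P[\kappa]$, and all its derived fibers have the same $\chi$.

**Lemma 3.4.** *Say $r=r'+r''$. Restriction to block-diagonal matrices defines a map of complexes $K^l_r\to K^l_{r'}\otimes K^l_{r''}$. Let $U\subset\operatorname{Sym}^{r'}\mathbb A^1\times\operatorname{Sym}^{r''}\mathbb A^1$ be the locus of pairs of disjoint cycles. View the invariant cohomology of $K^l_r$ as a sheaf on $\operatorname{Sym}^r\mathbb A^1$ via the spectrum of $A_4$. Then the map identifies its pullback to $U$ with the invariant cohomology of $K^l_{r'}\otimes K^l_{r''}$ over $U$. The same holds after tensoring with $\operatorname{Exp}(gV)$.*

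*Proof.* The generalized eigenspaces of $A_4$ are orthogonal. So over $U$ we may take $A_4$ block diagonal, and replace $G$ by $O(r')\times O(r'')$. For $i\le3$, the off-diagonal block of $\delta\zeta_i$ is then an invertible linear transform of the off-diagonal block of $A_i$. Hence setting these blocks of the $A_i$ and $\zeta_i$ equal to zero is a quasi-isomorphism for $\delta$, so for $d$. ∎

**3.5. Instantons.** Let $\mathcal M(k)$ be the moduli space of framed torsion-free sheaves of rank $2$ on $\mathbb P^2$ with $c_2=k$. Let $\mathcal M_0(k)$ be the reduced affine quotient by $GL_k$ of the ADHM variety $[A_1,A_2]+IJ=0$. Both are irreducible of dimension $4k$, and $\mathcal M(k)\to\mathcal M_0(k)$ is projective and birational [NY2]. Nekrasov's series is
$$Z^{\rm inst}(t_1,t_2,a;\Lambda^4):=\sum_k\Lambda^{4k}\operatorname{vol}\mathcal M(k)=1+\frac{2\Lambda^4}{t_1t_2\big((t_1+t_2)^2-4a^2\big)}+\cdots,$$
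where $\pm a$ are the weights of the framing; see [GNY, Section 1.2].

From now on, *the limit* means this: set $t_4:=-t_1-t_2-t_3$; substitute $T_i=e^{-\epsilon t_i}$ and $y_b=e^{-\epsilon u_b/2}$; replace $w$ by $\epsilon^4w$; and let $\epsilon\to0$, coefficient by coefficient in $w$.

**Proposition 3.6.** *In the limit, $\mathcal V_0\to\exp(w/t_1t_2t_3t_4)$ and $\mathsf Z(y)\to Z(u)$. Furthermore, if $y_1y_2=T_1T_2$, say $u_1=t_1+t_2+2a$ and $u_2=t_1+t_2-2a$, then*
$$\mathcal V\big((1-T_4)(y_1+y_2);w\big)\big/\mathcal V_0\ \to\ Z^{\rm inst}(t_1,t_2,a;-w).$$

*Proof.* Take $\kappa=1$ if $l=2$. By (3.2) and 3.1(a), we must find the components of $\Sigma/\!/G$ and their multiplicities.

Take a point of $\Sigma$ with closed orbit. Let $N$ be the subspace generated by the $v_b$ under the $A_i$, and set $N_0:=N\cap N^\perp$. Then $N_0$ is stable and isotropic, and the $v_b$ lie in $N_0^\perp$. So the point has a limit under a one-parameter subgroup with flag $N_0\subset N_0^\perp$, and at that limit $N$ is replaced by $N/N_0$. Hence $N_0=0$, and $V=N\oplus N^\perp$. Set $k:=\dim N$. On $N$, we have $A_4=0$, and also $A_3=0$ if $l=2$. On $N^\perp$, the matrices commute, and they define a point of $\operatorname{Sym}^{r-k}\mathbb A^4$.

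Suppose $l=1$. Then $N=\mathcal O_\xi$ for some $\xi\subset\mathbb A^3$. The form on $N$ is $\varphi(ff')$, where $\varphi(f):=\langle v,f(A)v\rangle$. It is nondegenerate, so $\xi$ is Gorenstein. But every finite Gorenstein subscheme of $\mathbb A^3$ is smoothable [Kl, KM]. Thus $(\xi,\varphi)\in B_k$.

Conversely, there is a map $B_k\times\operatorname{Sym}^{r-k}\mathbb A^4\to\Sigma/\!/G$ that records the total cycle and $\varphi$. It is proper, because the Hilbert–Chow map is proper and the polynomials of degree less than $k$ span $\mathcal O_\xi$. It is birational onto its image, because a general $\varphi$ determines $\xi$. So $\Sigma/\!/G$ has $r+1$ components, each of dimension $4r$.

Suppose $l=2$. Let $Y_k$ be the quotient by $O(k)$ of the locus of solutions of (3.1) of size $k$. Setting $I:=(v_1,v_2)$ and $J:=(-v_2,v_1)^{\sf T}$ gives an equivariant map $Y_k\to\mathcal M_0(k)$. It is a closed embedding, as the generating invariants of $O(k)$ come from $GL_k$.

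Where the $v_b$ generate, $O(k)$ acts freely. There the moment map equation (3.1) is transverse, and the quotient has dimension $4k$. This locus is nonempty: take $A_1$ diagonal and general, take the $v_b$ general, and solve for $A_2$. Hence $Y_k=\mathcal M_0(k)$. Thus the components of $\Sigma/\!/G$ are the finite birational images of the $\mathcal M_0(k)\times\operatorname{Sym}^{r-k}\mathbb A^4$.

It remains to find the multiplicities. At a general point of a component, $A_4$ has simple nonzero eigenvalues on $N^\perp$. By Lemma 3.4, we may treat $N$ and each eigenline separately. On an eigenline, $\delta$ eliminates the $v_b$ and $\eta_b$, and the multiplicity is $1$.

On $N$, the vectors generate under $A_1,A_2,A_3$. So the linear map $A_4\mapsto([A_i,A_4],A_4v_b)$ is injective. Hence the cohomology of $\delta$ is $\bigwedge\mathcal K$, where $\mathcal K$ is the bundle on $\{A_4=0\}$ of odd generators killed by $\delta$. Its rank is
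$$3\tbinom k2+lk-\tbinom{k+1}2=k(k+l-2),$$
and $\omega$ is a section of it.

At a general point, the zero scheme of $\omega$ is smooth of codimension $\operatorname{rk}\mathcal K$. Indeed, for $l=1$, it is the scheme of commuting triples near one with distinct joint eigenvalues, so its codimension is $k(k-1)$. For $l=2$, it is cut out by $A_3=0$ and (3.1), so its codimension is $k^2$. Therefore the cohomology of $(\bigwedge\mathcal K,\omega)$ is a line bundle on the zero scheme, placed in degree $\operatorname{rk}\mathcal K$. The multiplicity is thus $1$ for $l=1$, and $(-1)^k$ for $l=2$.

Finally, $\sum_nw^n\operatorname{vol}(\operatorname{Sym}^n\mathbb A^4)=\exp(w/t_1t_2t_3t_4)$. Summing over $k$ and $r$ yields the three assertions. ∎

## 4. The main theorem

We first define the sums that appear in the theorem, and recall the known expansion of $Z^{\rm inst}$. Then we state the theorem and reduce it to the results of Sections 6 and 7.

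**4.1. Sums over partitions.** Set
$$\mathsf a:=T_1+T_2+T_3+T_4\qquad\text{and}\qquad\mathsf b:=1+T_4(T_1+T_2+T_3).$$
Given a partition $\nu$ with $m_j$ parts equal to $j$, let $O_\nu$ be the compact group $\prod_jO(m_j)$. Let $V_j$ be the standard representation of its $j$th factor. Set
$$V_\nu:=\sum_jV_j\big(T_4^{(j-1)/2}+T_4^{(j-3)/2}+\dots+T_4^{(1-j)/2}\big),\qquad\mathfrak o_\nu:=\sum_j{\textstyle\bigwedge^2}V_j,$$
$$\mathcal I(g):=\sum_\nu w^{|\nu|}\int_{O_\nu}\operatorname{Exp}\big(gV_\nu+\mathsf a\operatorname{Sym}^2V_\nu-\mathsf b\,{\textstyle\bigwedge^2}V_\nu+\mathfrak o_\nu\big).\tag{4.1}$$
Here the measure is Haar measure of mass $1$, and common summands are cancelled before $\operatorname{Exp}$ is applied. We take $|T_1|,|T_2|,|T_3|<1$, and the monomials of $g$ small. By Weyl's integration formula, each term is a finite sum of iterated residues of explicit rational functions in at most $|\nu|/2$ variables.

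**4.2. The prepotential.** The leading term below is given by Nekrasov's conjecture, proved in [NY1] and [NO]. The next terms are due to Nakajima and Yoshioka [NY2]. The formulas are collected in [GNY, Section 4]. We have
$$t_1t_2\log Z^{\rm inst}=\mathcal F+t_1t_2\,\mathcal A+\tfrac13(t_1^2+t_2^2)\,\mathcal B+O(t^3).$$
Define $q=e^{\pi i\tau}$ by $q=(\Lambda^4/16a^4)\exp(-\frac12\partial_a^2\mathcal F)$. Then, in terms of the theta constants and the Eisenstein series $E_2$ at $\tau$,
$$a=i\Lambda\frac{2E_2+\theta_{00}^4+\theta_{10}^4}{3\theta_{00}\theta_{10}},\qquad\mathbf u=-\Lambda^2\frac{\theta_{00}^4+\theta_{10}^4}{\theta_{00}^2\theta_{10}^2},\qquad\frac{d\mathbf u}{da}=\frac{2i\Lambda}{\theta_{00}\theta_{10}},$$
and the instanton parts $\mathcal A$ and $\mathcal B$ satisfy
$$e^{2\mathcal A}=\frac1{2a}\frac{d\mathbf u}{da},\qquad e^{8\mathcal B}=\frac{\mathbf u^2-4\Lambda^4}{a^4}.$$

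Set $\theta:=\theta_{01}=\sum_{n\in\mathbb Z}(-q)^{n^2}$. Classically, $\theta_{00}\theta_{10}=2q^{1/4}\psi^2$, and $2E_2+\theta_{00}^4+\theta_{10}^4=3E$, and $\theta_{00}^4-\theta_{10}^4=\theta^4$. So the formulas above yield
$$\frac{\Lambda^4}{16a^4}=\frac{q\psi^8}{E^4},\qquad\mathcal A=-\tfrac12\log E,\qquad\mathcal B=\log\theta-\tfrac12\log E.\tag{4.2}$$

**Theorem 4.3 (Main).** *Let $X$ be a smooth projective threefold, and $L$ a line bundle on $X$.*

*(1) Let the $t_i$ stand for the Chern roots of $T_X$. Then*
$$\sum_rN_rw^r=\exp\int_X\Phi\big(1-c_1(L)\big),\qquad\text{where}\quad\Phi(u)=t_1t_2t_3\log\lim\frac{\mathcal I((1-T_4)y)}{\mathcal I(0)}.$$
*In particular, this series is a product of seven universal series, raised to the powers $L^3$, $c_2L$, $c_3$, $c_1L^2$, $c_1^2L$, $c_1c_2$, $c_1^3$.*

*(2) Under the substitution (1.1), the series attached to $L^3$, to $c_2L$, and to $c_3$ are*
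$$\Big(\frac{\psi^2}E\Big)^{1/6},\qquad\Big(\frac{\psi^2}E\Big)^{1/12}\prod_{n\ge1}(1+q^n)^{1/2},\qquad\prod_{n\ge1}(1-q^{2n})^{-n/2}.$$
*Hence (1.2) holds whenever $K_X$ is numerically trivial.*

*Proof.* Proposition 7.1 asserts that $\mathcal I(g)=\mathcal V(g;w)$. So (1) follows from Propositions 2.2 and 3.6.

To prove (2), let $c_i$ be the elementary symmetric functions of $t_1,t_2,t_3$, and set $c_1=0$. By Proposition 2.2,
$$\Phi=f_0+c_2f_2+c_3f_3+O(t^4),$$
where the coefficient of $w^r$ in $f_j$ is a constant times $u^{3-j-4r}$. So $f_0$ and $f_2$ are odd in $u$, and $f_3$ is even. The logarithms of our three series are the values at $u=1$ of
$$-\tfrac16f_0''',\qquad-f_2',\qquad f_3.$$

Theorem 6.2 gives two equations for $Z$, involving the series
$$Q(u):=\frac{w^2}{u^2\prod_{i=1}^3(u^2-t_i^2)}\prod_{i=1}^3\frac{Z(2t_i-u)}{Z(-2t_i-u)}.\tag{4.3}$$
Since $c_1=0$, every odd power sum of the $t_i$ is divisible by $c_3$, and $\sum t_i^3=3c_3$. So Taylor's formula yields
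$$Q(u+2\alpha\cdot t)=Q_0+O(t),\qquad\text{where}\quad Q_0:=w^2u^{-8}\exp(8f_0''').$$

Take the logarithm of the first equation, (6.1), and let $t\to0$. MacMahon's formula for the number of plane partitions yields
$$2f_3=-\sum_nn\log(1-Q_0^n).\tag{4.4}$$

In the second equation, (6.2), set $u:=2a$. Then $u_1=u-t_3$ and $-u_2=u+t_3$. Hence, with $\Lambda^4=-w$,
$$t_1t_2\log Z^{\rm inst}=-2f_0'-\tfrac13t_3^2f_0'''-2c_2f_2'-t_1t_2\sum_n\log(1-Q_0^n)+O(t^3).$$
Now, $c_2=t_1t_2-t_3^2$ and $t_1^2+t_2^2=t_3^2-2t_1t_2$. Comparing the constant terms, and the coefficients of $t_3^2$, with those in 4.2 gives
$$\mathcal F=-2f_0'\qquad\text{and}\qquad\mathcal B=6f_2'-f_0'''.$$

Set $u=1$. The first relation gives $q=-w\exp(4f_0''')$, so $Q_0=q^2$. Then (4.2) gives $w=-q\psi^8/E^4$, which is (1.1). Hence $f_0'''=\log(E/\psi^2)$. The second relation now gives
$$-f_2'=\tfrac1{12}\log(\psi^2/E)+\tfrac16\log(\psi/\theta).$$
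But $\psi/\theta=\prod(1+q^n)^3$. Together with (4.4), this proves the three formulas. If $K_X$ is numerically trivial, then the other four Chern numbers vanish, and $\chi(L)=L^3/6+c_2L/12$. Thus (1.2) holds. ∎

**Remark 4.4.** Suppose $K_X$ is numerically trivial. Set $d:=L^3$, $e:=c_2L$, and $c:=c_3$. Then (1.2) gives
$$\begin{aligned}\log\sum N_rw^r={}&dw-(35d-7e-c)\frac{w^2}2+(1320d-440e-72c)\frac{w^3}3\\&-(51415d-22365e-3989c)\frac{w^4}4+\cdots.\end{aligned}$$
The second term is the double-point formula. The third and fourth agree with the residue formula of [Be, Theorem 1.1], whose multidegrees are trivial in this range.

There is also a check to all orders. The proof did not use the coefficient of $t_1t_2$. Comparing it with (4.2) yields $\theta\psi^2=\prod(1-q^{2n})^3$, which is a classical identity.

## 5. An expression for the expansion at infinity

The series $\mathcal V((1-T_4)y+g;w)$ is defined by expanding in powers of $y$. We now expand it in powers of $1/y$. We compute local cohomology stratum by stratum, in the manner of Teleman [Te] and Halpern-Leistner [HL].

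**5.1. Notation.** Set $\mathsf p:=T_1+T_2+T_3-1$, so that $\mathsf a-\mathsf b=(1-T_4)\mathsf p$. Let a bar denote the inversion of all monomials. Given a plane partition $\pi\subset\mathbb N^3$, set $\mathsf N:=\sum_{\alpha\in\pi}yT^\alpha$, and
$$\mathsf R_\pi:=(1-T_4)\big(y\mathsf N+\mathsf p{\textstyle\bigwedge^2}\mathsf N+\mathsf p{\textstyle\bigwedge^2}\bar{\mathsf N}\big)+\mathsf a\sum_{\alpha\in\pi}\big((yT^\alpha)^2+(yT^\alpha)^{-2}\big).$$

Since $V$ is self-dual, for any monomial $m$ we have
$$\operatorname{Exp}\big((1-T_4)mV\big)=T_4^{\dim V}\operatorname{Exp}\big((1-T_4^{-1})m^{-1}V\big).\tag{5.1}$$
Write $\mathcal V^-$ for $\mathcal V$ with (5.1) first applied to every term whose $m$ has positive degree in $y$. Thus $\mathcal V^-$ is a series in $1/y$, and the powers of $T_4$ rescale $w$.

**Proposition 5.2.** *Assume $g$ does not involve $y$. Then the expansion of $\mathcal V((1-T_4)y+g;w)$ in powers of $1/y$ is*
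$$\sum_\pi w^{2|\pi|}\,e_\pi\operatorname{Exp}\big(\mathsf R_\pi+g\mathsf N+g\bar{\mathsf N}\big)\;\mathcal V^-\big((1-T_4)(y+\mathsf p\mathsf N+\mathsf p\bar{\mathsf N})+g;w\big).$$
*Here $e_\pi$ is a rational function on $\mathbb T$. It is regular along the subtorus $T_4=1$, and it restricts there to a monomial with coefficient $+1$.*

*Proof.* Fix $r$, take $l=1$, and let $\mathsf F$ be a homogeneous part of $\operatorname{Exp}(gV)$. By 3.1(b), the expansion of $\chi(K^1_r\otimes\mathsf F)$ is the Euler characteristic, degree by degree in $y$, of the invariant cohomology with supports in the locus where all the $\langle v,f(A)v\rangle$ vanish. This is the locus where the subspace $N$ generated by $v$ is isotropic. Stratify it by $n:=\dim N$.

Fix $n$ and a splitting $V=N\oplus V'\oplus N^*$. Let $G_+$ be the stabilizer of $N$. Let $G_0=GL(N)\times O(V')$ be its Levi factor, and $\mathfrak u$ the Lie algebra of its unipotent radical. Let $\gamma$ be the one-parameter group that acts on the three summands with weights $1,0,-1$, and in addition scales $v$ with weight $-1$. On $G_0$-invariants, the $\gamma$-weight is the degree in $y$.

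Let $S\subset W$ be the locus where the $A_i$ preserve $N$ and $v$ generates $N$. It is open in the sum of the nonnegative weight spaces of $\gamma$. It is a vector bundle over its fixed locus $S_0$. The $n$th stratum is $G\times^{G_+}S$, so it is smooth. Let $\mathcal N$ be its normal bundle, say of rank $c$.

Local cohomology along the stratum is filtered, with graded pieces $\det\mathcal N\otimes\operatorname{Sym}^j\mathcal N[-c]$. Invariant cohomology on $G\times^{G_+}S$ is computed by the $G_0$-invariants of the Chevalley–Eilenberg complex of $\mathfrak u$. So the stratum contributes the Euler characteristic of
$$\Big(R\Gamma\big(S,\ K^1_r\otimes\mathsf F\otimes\det\mathcal N\otimes\operatorname{Sym}\mathcal N\big)\otimes{\textstyle\bigwedge}\mathfrak u^*\Big)^{G_0}[-c].\tag{5.2}$$

Filter (5.2) by the powers of the ideal of $S_0$. The bundle $\mathcal N$, the space $\mathfrak u^*$, and the fiber coordinates of $S/S_0$ all have negative $\gamma$-weights. So only finitely many graded pieces occur in each degree in $y$. Each is the tensor product of $K^1_r|_{S_0}$ with an equivariant vector bundle.

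Note that $\det\mathcal N\otimes\operatorname{Sym}\mathcal N[-c]$ has character $\prod(1-m)^{-1}$, taken over the conormal characters $m$ and expanded in the $m^{-1}$. Therefore the normal directions, the fiber coordinates, $\bigwedge\mathfrak u^*$, and the odd generators of nonzero weight together contribute $\operatorname{Exp}$ of the part of nonzero $\gamma$-weight of
$$\mathsf a\operatorname{Sym}^2V-\mathsf b\,{\textstyle\bigwedge^2}V+(1-T_4)yV,\tag{5.3}$$
expanded toward negative weight.

On $S_0$, the differential involves only the generators of weight zero. They form $K^0_{r-2n}$ together with a second complex, built in the same way from four endomorphisms of $N$ and the cyclic vector $v$. On the support of the second complex, the fourth endomorphism vanishes. Eliminate it as in the proof of Proposition 3.6, and divide by $GL(N)$.

We obtain the smooth variety of cyclic triples $(C_1,C_2,C_3,v)$ modulo $GL(N)$, of dimension $2n^2+n$. The bundle $\mathcal K$ is $T_4\Omega$, where $\Omega$ is the cotangent bundle. The section $\omega$ is a nonzero multiple of the differential of $\operatorname{tr}C_1[C_2,C_3]$, and its zero scheme is $\operatorname{Hilb}^n(\mathbb A^3)$. So the complex is $(-1)^{2n^2+n}\det(T_4\Omega)$ times the virtual structure sheaf of the Hilbert scheme.

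Now localize [FG]. The fixed points are the plane partitions $\pi$ of size $n$. Let $\mathsf C_\pi$ be the character of the cotangent space of the Hilbert scheme at $\pi$. The Hessian is symmetric, so the local factor is
$$e_\pi=(-1)^n\det(T_4\Omega_\pi)\operatorname{Exp}\big(\mathsf C_\pi-T_4^{-1}\bar{\mathsf C}_\pi\big).$$
By [BF, Lemma 4.1], no character in $\mathsf C_\pi$ is trivial on $T_4=1$, and $\dim\mathsf C_\pi\equiv n\pmod 2$. Also, $(1-m^{-1})/(1-m)=-m^{-1}$. Hence $e_\pi$ has the asserted properties.

At $\pi$, the vectors $C^\alpha v$ with $\alpha\in\pi$ form a basis of $N$. So $V=V'+\mathsf N+\bar{\mathsf N}$, and the $\gamma$-weight is the degree in $y$. Substituting into (5.3), we find that its part of nonzero weight is
$$\mathsf R_\pi+(1-T_4)(y+\mathsf p\mathsf N+\mathsf p\bar{\mathsf N})V'.$$
Likewise, $gV=g\mathsf N+g\bar{\mathsf N}+gV'$. Summing over $\pi$ and $r$ yields the formula. ∎

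## 6. The functional equations

In this section, we restrict Proposition 5.2 to $T_4=1$. Lemma 6.1 shows that $\mathcal V$ then becomes multiplicative. Its proof is a graded version of Okounkov's factorization lemma [Ok, Lemma 5.3.4]. Theorem 6.2 gives the two equations used in Section 4.

**Lemma 6.1.** *Let $m_1,\dots,m_n$ be monomials as in 3.3, and $k,k_1,\dots,k_n$ integers. Then*
$$\mathcal V\Big(\sum_j(1-T_4^{k_j})m_j;\,T_4^kw\Big)\Big/\mathcal V_0$$
*is regular along $T_4=1$. Its restriction there is $\mathsf c^k\prod_j\mathsf Z(m_j)^{k_j}$, where $\mathsf c$ is the restriction of $\mathcal V(0;T_4w)/\mathcal V_0$.*

*Proof.* Take $g:=\sum_j(y_j-y_j')$ with independent variables. Let us show that $\mathcal R:=(1-T_4)\log\mathcal V(g;w)$ is regular along $T_4=1$.

For the moment, let $T_1,\dots,T_4$ be independent, and set $h:=(T_1T_2T_3T_4)^{1/2}$. Give $\zeta_i$ the character $T_iT_4/h$. Then $d$ is homogeneous of character $h$. So $C_r:=H(K^0_r\otimes\operatorname{Exp}(gV))^G$ is graded by the larger torus, and its signed Hilbert series specializes to our $\chi$ at $h=1$. Each part of $C_r$ of fixed degree in $T_1,T_2,T_3$ and the auxiliary variables is a coherent sheaf on $\operatorname{Sym}^r\mathbb A^1$.

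The maps of Lemma 3.4 make $C:=\bigoplus C_r$ a connected supercocommutative coalgebra. Form its Harrison complex $\mathcal L$, that is, the free Lie superalgebra on $\bigoplus_{r>0}C_r[-1]$ with the differential given by the coproduct. Its $r$th part $\mathcal L_r$ is a finite complex of sheaves on $\operatorname{Sym}^r\mathbb A^1$. The enveloping algebra of $\mathcal L$ is a tensor algebra, with character $1/\mathcal V$. So the Poincaré–Birkhoff–Witt theorem yields
$$\mathcal V(g;w)=\operatorname{Exp}\Big(-\sum_rw^r\chi(\mathcal L_r)\Big).$$

Given $p\in\mathbb A^1$, let $D_p$ be the sum over $r$ of the continuous duals of the completions of $C_r$ at $r[p]$, taken degree by degree. It is an augmented supercommutative algebra. By Lemma 3.4, the dual of the completion of $\mathcal L_r$ at a cycle $\sum r_i[p_i]$ is the part of multidegree $(r_i)$ of the Harrison complex of $\bigotimes_iD_{p_i}$. But the Harrison homology of a tensor product, with trivial coefficients, is the direct sum of those of the factors. Hence $\mathcal L_r$ is exact off the small diagonal.

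So each graded part of the cohomology of $\mathcal L_r$ is finite over $\mathbb C[\operatorname{tr}A_4]$. Its character is thus a Laurent polynomial in $T_4^{1/2}$ divided by $1-T_4$. Therefore, when $\mathcal R$ is expanded in $w$, the auxiliary variables, and $T_1,T_2,T_3$, every coefficient is regular at $T_4^{1/2}=1$. Each coefficient of $\mathcal R$ in $w$ and the auxiliary variables is rational, and its denominator is a product of factors $1-T_i^k$. Clear those with $i\le3$, and then set $h=1$. Thus $\mathcal R$ is regular along $T_4=1$.

Now set $y_j'=T_4^{k_j}y_j$, and replace $w$ by $T_4^kw$. By Taylor's formula, the logarithm of the quotient in question is regular along $T_4=1$, with restriction
$$-\Big(kw\,\partial_w\mathcal R+\sum_jk_jy_j\,\partial_{y'_j}\mathcal R\Big)\Big|_{y'=y}.$$
A pair with $y_i'=y_i$ drops out of $g$. So the first term involves no $y_i$, and the $j$th term of the sum involves only $y_j$. Taking one term at a time identifies them with $k\log\mathsf c$ and $k_j\log\mathsf Z(y_j)$. Finally, set $y_j=m_j$. ∎

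**Theorem 6.2.** *Assume $t_1+t_2+t_3=0$, and define $Q$ by (4.3). Then*
$$Z(u)\,Z(-u)=\sum_\pi\prod_{\alpha\in\pi}Q(u+2\alpha\cdot t),\tag{6.1}$$
*where $\pi$ ranges over all plane partitions. Furthermore, with $u_1=t_1+t_2+2a$ and $u_2=t_1+t_2-2a$,*
$$Z^{\rm inst}(t_1,t_2,a;-w)=\frac{Z(u_1)}{Z(-u_2)}\sum_\lambda\prod_{\alpha\in\lambda}Q(u_2+2\alpha\cdot t),\tag{6.2}$$
*where $\lambda$ ranges over the ordinary partitions, viewed in $\mathbb N^2\times\{0\}$.*

*Proof.* First note that, for our functions, the limit commutes with restriction to $T_4=1$. Indeed, take a rational function regular along $T_4=1$ whose denominator is a product of factors $1-m$. After the exponential substitution, it is a holomorphic germ divided by linear forms not proportional to $t_4$. So each of its homogeneous components can be restricted to $t_4=0$. In particular, $\mathsf c\to1$, because $\mathcal V(0;T_4w)$ and $\mathcal V_0$ have the same limit.

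Apply Proposition 5.2 with $g=0$, divide by $\mathcal V_0$, and restrict to $T_4=1$. Consider the term of $\pi$, and let $z$ range over the monomials $yT^\alpha$ of $\mathsf N$. By (5.1) and Lemma 6.1, the factor $\mathcal V^-/\mathcal V_0$ restricts to a power of $\mathsf c$ times
$$\frac1{\mathsf Z(1/y)}\prod_z\prod_{i=1}^3\frac{\mathsf Z(T_i/z)}{\mathsf Z(1/(T_iz))}.$$
The part of $\mathsf R_\pi$ divisible by $1-T_4$ has degree $\pm2$ in $y$, so its $\operatorname{Exp}$ restricts to $1$. The rest of $\mathsf R_\pi$ gives
$$\prod_z\prod_{i=1}^4\frac1{(1-T_iz^2)(1-T_iz^{-2})}.$$

We thus have an identity of rational functions in each order in $w$. Pass to the limit. Then $e_\pi\to1$, and by Proposition 3.6 the factors belonging to $z=yT^\alpha$, together with $w^2$, tend to $Q(u+2\alpha\cdot t)$. Thus (6.1) holds.

Next, apply Proposition 5.2 with $y=y_2$ and $g=(1-T_4)y_1$. In each order in $w$, it is an identity of rational functions in $y_1$ and $y_2$. Set $y_1y_2=T_1T_2$. This is permitted on the left by 3.3. On the right, $\mathcal V^-$ is a power series in $y_1$ and $1/y_2$, so it becomes one in $y_1$. The only new factor that needs attention is
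$$\operatorname{Exp}(g\mathsf N)=\prod_{\alpha\in\pi}\frac{1-T^\alpha/T_3}{1-T_1T_2T^\alpha}.$$

Its denominator is nonzero on $\mathbb T$. Its numerator vanishes identically if $(0,0,1)\in\pi$. So only the $\pi$ contained in $\mathbb N^2\times\{0\}$ survive. For these, $T_1T_2T^\alpha$ is nontrivial on $T_4=1$, where $T_1T_2=1/T_3$. Hence the factor restricts to $1$. So does $\operatorname{Exp}(g\bar{\mathsf N})$.

By Lemma 6.1, the term $g$ in $\mathcal V^-$ contributes the extra factor $\mathsf Z(y_1)$. The other factors are as before. By Proposition 3.6, the left side tends to $Z^{\rm inst}(t_1,t_2,a;-w)$. Thus (6.2) holds. ∎

## 7. Nilpotent orbits

It remains to identify $\mathcal V$ with the sum (4.1). We use local cohomology again, this time along the locus where $A_4$ is nilpotent.

**Proposition 7.1.** *We have $\mathcal V(g;w)=\mathcal I(g)$.*

*Proof.* Fix $r$ and a homogeneous part $\mathsf F$ of $\operatorname{Exp}(gV)$. Give $T_1,T_2,T_3$ degree $1$, so that $T_4$ has degree $-3$. Expand $\chi(K^0_r\otimes\mathsf F)$ toward positive degree. By 3.1(b), the result is the signed character of the invariant cohomology with supports in the locus where $A_4$ is nilpotent.

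We use the standard description of nilpotent symmetric matrices [Oh]. Their $G$-orbits are classified by the Jordan type $\nu$, which may be any partition of $r$. A matrix $e$ of type $\nu$ lies in an $\mathfrak{sl}_2$-triple whose semisimple element is skew. The stabilizer $G_e$ is the semidirect product of the complexification of $O_\nu$ and a unipotent group, say with Lie algebra $\mathfrak u$. Twist the action of $\mathbb T$ by the semisimple element, passing to a double cover if necessary, so that $e$ is fixed. Then $V$ has character $V_\nu$.

Let $\mathcal N$ be the normal space to the orbit at $e$, say of dimension $c$. As with (5.2), the orbit contributes the signed character of the cohomology of
$$\Big(K^0_r\big|_{A_4=e}\otimes\mathsf F\otimes\det\mathcal N\otimes\operatorname{Sym}\mathcal N\otimes{\textstyle\bigwedge}\mathfrak u^*\Big)^{O_\nu}[-c].$$

On $A_4=e$, the differential $\delta$ is the Koszul differential of the linear maps $A_i\mapsto[A_i,e]$. So its cohomology is the ring of functions on their kernel, tensored with a finite-dimensional exterior algebra. The kernel of $\operatorname{ad}e$ consists of highest weight vectors, and its cokernel is represented by lowest weight vectors. Hence the coordinates on the kernel have characters $T_iT_4^{-j/2}$ with $j\ge0$, and $\mathcal N$ has characters $T_4^{-1-j/2}$ with $j\ge0$.

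All these characters have positive degree. So the weight spaces are finite dimensional, and we may compute with the cohomology of $\delta$. The resulting series converges for $|T_1|,|T_2|,|T_3|<1$. Before we take $O_\nu$-invariants, it is the character of $\mathsf F$ times $\operatorname{Exp}$ of
$$(T_1+T_2+T_3)\big(\operatorname{Sym}^2V_\nu-T_4{\textstyle\bigwedge^2}V_\nu\big)+\big(T_4\operatorname{Sym}^2V_\nu-(\mathfrak g/\mathfrak g_e)^*\big)-\mathfrak u^*.$$

Since $\mathfrak g=\bigwedge^2V_\nu$ and $\mathfrak g_e=\mathfrak o_\nu+\mathfrak u$, this virtual character is $\mathsf a\operatorname{Sym}^2V_\nu-\mathsf b\bigwedge^2V_\nu+\mathfrak o_\nu$. Taking invariants is integrating over $O_\nu$. Summing over $\nu$ yields (4.1), and completes the proof of Theorem 4.3. ∎
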